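# Sharp strong unique continuation for fractional powers of parabolic and elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong unique continuation for $(\partial_t-\operatorname{div}A(x,t)\nabla)^su=Vu$, for every $s\in(0,1)$, with Lipschitz coefficients and scale-critical potentials $V\in L^q_tL^p_x$, $n/p+2/q=2s$. A solution that vanishes to infinite order at one point vanishes everywhere at all earlier times, although the equation is assumed only near that point. We also prove unique continuation from arbitrary sets of positive measure, and the corresponding results for $(-\operatorname{div}A(x)\nabla)^s$ with $V\in L^{n/2s}_{\rm loc}$. The integrability exponents and the Lipschitz exponent in $x$ are optimal.

## 1. Introduction

Let $n\ge1$ and $0<s<1$. Let $A(x,t)$ be a real symmetric matrix with $\Lambda^{-1}I\le A\le\Lambda I$, and put
$$\mathcal L=-\operatorname{div}_x(A\nabla_x),\qquad H=\partial_t+\mathcal L .$$
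Solutions and potentials may be complex valued. The energy space of $H^s$ is $\mathbb W^s=L^2_tW^{s,2}_x\cap W^{s/2,2}_tL^2_x$ on $\mathbb R^{n+1}$; see Section 6.

Write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$. We say that $u$ **vanishes strongly** at $(x_0,t_0)$ if, as $r\to0$, at least one of the following holds:

- $\int_{Q_r(x_0,t_0)}|u|^2=O(r^N)$ for every $N$;
- $|\{u\ne0\}\cap Q_r(x_0,t_0)|=o(|Q_r|)$.

Fix exponents
$$p,q\in(1,\infty],\qquad \frac np+\frac2q=2s,$$
and let $\mathcal V=L^q_tL^{p,\infty}_x$, with $L^{\infty,\infty}=L^\infty$. This norm is invariant under the scaling $V\mapsto r^{2s}V(rx,r^2t)$ of the equation. Our only hypothesis on the potential is
$$\lim_{r\to0}\|V\|_{\mathcal V(Q_r(x_0,t_0))}<\kappa_0,\tag{V}$$
where $\kappa_0=\kappa_0(n,s,p,\Lambda)>0$ is a small constant.

When $q<\infty$, (V) holds for every $V$ locally in $\mathcal V$. This includes all $V\in L^{(n+2)/2s}_{\rm loc}(\mathbb R^{n+1})$, and in particular all bounded $V$. When $n>2s$, it also holds for time-independent $V\in L^{n/2s}_{\rm loc}$ and for small multiples of $|x|^{-2s}$.

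### Results

**Theorem 1.1.** *Let $A$ be Lipschitz on $\mathbb R^{n+1}$. Let $u\in\mathbb W^s$ solve $H^su=Vu$ in some cylinder $Q_R(x_0,t_0)$, with $V$ satisfying (V). If $u$ vanishes strongly at $(x_0,t_0)$, then $u=0$ a.e. in $\mathbb R^n\times(-\infty,t_0)$.*

Since $H^s$ is causal, nothing can be said for $t>t_0$. Let $t_*(u)\in[-\infty,\infty]$ be the infimum of $t$ on the support of $u$. Almost every point of a measurable set is a density point with respect to the cylinders $Q_r$. Hence:

**Corollary 1.2.** *Let $A$ be Lipschitz. Let $u\in\mathbb W^s$ solve $H^su=Vu$ in an open set $\Omega\subset\mathbb R^{n+1}$, with (V) at each point of $\Omega$. Then $u\ne0$ a.e. in $\Omega\cap\{t>t_*(u)\}$.*

**Theorem 1.3.** *Let $A=A(x)$ be Lipschitz and let $\Omega\subset\mathbb R^n$ be open. Let $V\in L^p_{\rm loc}(\Omega)$, where $p=n/2s$ if $n>2s$, and $p>1$ otherwise. Let $u\in W^{s,2}(\mathbb R^n)$ solve $\mathcal L^su=Vu$ in $\Omega$. If $u$ vanishes to infinite order, in the $L^2$ sense, at a point of $\Omega$, or vanishes on a subset of $\Omega$ of positive measure, then $u\equiv0$.*

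These results follow from a local theorem for the Caffarelli–Silvestre extension problem [CS]. Put
$$a=1-2s,\quad X=(x,y),\quad \mathbb A=\operatorname{diag}(A,1),\quad \mathbb B_r=B_r\times(0,r),\quad \mathbb Q_r=\mathbb B_r\times(-r^2,0).$$
A subscript $a$ on a function space indicates the weight $y^a$. An **energy solution** in $\mathbb Q_R$ is a function
$$U\in C([-R^2,0];L^2_a(\mathbb B_R))\cap L^2(-R^2,0;W^{1,2}_a(\mathbb B_R)),$$
with trace $u$ on $\{y=0\}$, such that
$$\int_{\mathbb Q_R}y^a\,(-U\,\partial_t\varphi+\mathbb A\nabla U\cdot\nabla\varphi)=\int_{Q_R}Vu\,\varphi|_{y=0}\tag{1.1}$$
for all $\varphi\in C_c^\infty(B_R\times[0,R)\times(-R^2,0))$.

**Theorem 1.4.** *Let $A$ be Lipschitz in $x$ and $C^{1/3}$ in $t$, and let $V$ satisfy (V) at the origin. If the trace of an energy solution $U$ vanishes strongly at the origin, then $U(\cdot,0)=0$ in $\mathbb B_r$ for some $r>0$.*

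The exponents cannot be improved.

**Theorem 1.5.** *There is a Schwartz function $u$ on $\mathbb R^{n+1}$ that vanishes only at the origin, and there to infinite order, such that $V=(\partial_t-\Delta)^su/u$ belongs to $L^q_tL^p_x(Q_1)$ whenever $n/p+2/q>2s$. The same holds for $(-\Delta)^s$ on $\mathbb R^n$, with $V\in L^p(B_1)$ for all $p<n/2s$.*

Nor can "Lipschitz" be replaced by "Hölder". For $n\ge3$, Filonov [Fi] constructed $A\in\bigcap_{\alpha<1}C^\alpha$ and a compactly supported eigenfunction $\mathcal Lu=\lambda u$. It satisfies $\mathcal L^su=\lambda^su$.

Finally, we obtain uniqueness from a single measurement in the fractional Calderón problem.

**Corollary 1.6.** *(a) Let $(u_i,V_i)$, $i=1,2$, be as in Corollary 1.2. If $u_1=u_2$ and $H^su_1=H^su_2$ in some cylinder $Q_r(x_1,t_1)$, then $V_1=V_2$ a.e. in $\Omega\cap\{t_*(u_1)<t<t_1\}$.*

*(b) Let $\mathcal L^su_i=V_iu_i$ in $\Omega$, with $A,u_i,V_i$ in the classes of Theorem 1.3 and $u_1\not\equiv0$. If $u_1=u_2$ and $\mathcal L^su_1=\mathcal L^su_2$ in some ball, then $V_1=V_2$ a.e. in $\Omega$.*

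### Previous results

**The local case.** For $s=1$, critical potentials were treated by Jerison and Kenig [JK] for the Laplacian. For the heat operator see Escauriaza [E], Escauriaza–Vega [EV] and Jeong–Lee–Ryu [JLR]. Koch and Tataru [KT] allowed coefficients that are Lipschitz in $x$ and $C^{1/3}$ in $t$. Theorem 1.4 reaches the same regularity exponents.

**The nonlocal parabolic case.** For $A=I$, Banerjee and Garofalo [BG1] proved backward strong unique continuation when the equation holds globally and $V$ is differentiable; see also [FPS] for Hardy-type potentials. When the equation holds only locally, Arya, Banerjee, Danielli and Garofalo [ABDG] proved that $u(\cdot,t_0)\equiv0$. They assume $A=I$, with $V\in C^1$ for $s\ge1/2$ and $V\in C^2$ for $s<1/2$. Under the same hypotheses, [BG3] proves unique continuation from product sets $F\times(-1,0]$ with $|F|>0$.

Unique continuation from open sets is proved in [LLR] for $A=I$, in [BG2] for analytic $A(x)$, and in [BS] for more general time-independent coefficients.

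To our knowledge, Theorem 1.1 and Corollary 1.2 are new, for every $s$, even when $A=I$ and $V$ is bounded.

**The nonlocal elliptic case.** Strong unique continuation was proved by Fall–Felli [FF] and Rüland [R], and for variable coefficients by Yu [Y] and García-Ferrero–Rüland [GR]. These works impose pointwise or structural conditions on $V$. Seo [Se] treated critical potentials, for vanishing on open sets.

Recently Prasad [P] proved strong unique continuation for $A=I$, $n\ge3$ and $V\in L^{n/2s}_{\rm loc}$, using the explicit Riesz kernel. That case of Theorem 1.3 is his.

For sets of positive measure and merely bounded $V$, the known result, due to Ghosh, Rüland, Salo and Uhlmann [GRSU], requires $s\ge1/4$; see also the discussion in [UZ]. Theorem 1.3 and Corollary 1.6(b) remove this restriction, and allow critical potentials and Lipschitz coefficients at the same time.

We do not treat gradient terms or large Hardy potentials.

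### Method

In self-similar variables, the operator in the extension variable is a Laguerre operator. Expanding in its eigenfunctions turns (1.1) into a sequence of local parabolic equations, coupled only through the potential. The coupling is governed by a quotient of Gamma functions $m(z)$ of size $|z|^{-s}$. The real and imaginary parts of $m$ give trace estimates without any loss; this is the key inequality (3.4). It is what allows all $s$ and critical potentials.

Several other ideas are borrowed. The use of the Hermite spectral gap comes from [E, EV]. Convex weights and the freezing of coefficients on small boxes follow [KT]. The blow-up in Section 2 is in the spirit of [FF, R, ABDG], and it ends with the analyticity theorem of [BG2].

## 2. From the trace to the extension

### Normalization

To prove Theorem 1.4, make a linear change of $x$ and a parabolic dilation. We may then assume that $U$ is an energy solution in $\mathbb Q_5$ and that
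$$A(0,0)=I,\qquad |A(x,t)-A(x',t')|\le\eta\,(|x-x'|+|t-t'|^{1/3}),\qquad \|V\|_{\mathcal V(Q_5)}\le\kappa .\tag{2.1}$$
Here $\eta,\kappa\in(0,1)$ are small constants depending only on $n,s,p$. Throughout,
$$\theta=\frac n{2p}=s-\frac1q\in[0,s].$$

### Energy estimates

For $\lambda>0$ one has the elementary trace inequality
$$\lambda^s|\phi(0)|^2\le C\int_0^\infty y^a(|\phi'|^2+\lambda|\phi|^2)\,dy .$$
Apply it after a Fourier transform in $x$, with $\lambda+|\xi|^2$ in place of $\lambda$, and optimize in $\lambda$. This gives
$$\|\Phi|_{y=0}\|_{\dot W^{\theta,2}}\le C\|\Phi\|_{L^2_a}^{1/q}\|\nabla\Phi\|_{L^2_a}^{1/q'} .$$
Since $\dot W^{\theta,2}\subset L^{2p',2}$, Hölder's inequality in Lorentz spaces yields
$$\iint|V|\,\big|\Phi|_{y=0}\big|^2\le C\|V\|_{\mathcal V}\Big(\sup_t\|\Phi\|^2_{L^2_a}+\int\|\nabla\Phi\|_{L^2_a}^2dt\Big).\tag{2.2}$$

In particular, $u$ lies locally in $L^{2q'}_tL^{2p',2}_x$ and $Vu$ lies locally in the dual space. After Steklov averaging we may therefore test (1.1) with $\psi^2\bar U$, where $\psi$ is a cutoff. For small $\kappa$, (2.2) absorbs the potential term, and
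$$\sup_{-9<t<0}\int_{\mathbb B_3}y^a|U|^2+\int_{\mathbb Q_3}y^a|\nabla U|^2+\int_{Q_3}|V||u|^2\le C\int_{\mathbb Q_4}y^a|U|^2 .\tag{2.3}$$

**Lemma 2.1.** *If $u$ vanishes strongly at the origin, then for every $N$,*
$$\int_{\mathbb Q_r}y^a(|U|^2+|\nabla U|^2)+\int_{Q_r}|V||u|^2=O(r^N).$$

*Proof.* Put $h(r)=\int_{\mathbb Q_r}y^a|U|^2$. By (2.3) and scaling, it suffices to show that $h(r)=O(r^N)$ for all $N$.

Suppose this fails for some $N$. Then the sequence $4^{jN}h(4^{-j})$ is unbounded. Its record values give radii $r_j\to0$ with
$$h(r_j)\ge r_j^N,\qquad h(4r_j)\le4^Nh(r_j).$$
Let $U_j$ be the multiple of $U(r_jX,r_j^2t)$ with norm one in $L^2_a(\mathbb Q_1)$. It solves (1.1) with coefficients $A_j\to I$ and potentials satisfying $\|V_j\|_{\mathcal V(Q_4)}\le\kappa$.

The left side of (2.3) for $U_j$ is bounded in $j$. By the Aubin–Lions–Simon lemma, a subsequence converges to some $U_\infty\ne0$, strongly in $L^2_a(\mathbb Q_2)$ and with weakly convergent gradients. The traces $u_j$ converge weakly in $L^2(Q_2)$. In both cases of strong vanishing, $u_j\to0$ in measure on $Q_2$. Thus $U_\infty$ has zero trace.

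For $\varepsilon>0$,
$$\int_{Q_2}|V_ju_j|\le\varepsilon\int_{Q_2}|V_j|+\Big(\int_{Q_2}|V_j||u_j|^2\Big)^{1/2}\Big(\int_{Q_2\cap\{|u_j|>\varepsilon\}}|V_j|\Big)^{1/2}.$$
The $V_j$ are uniformly integrable because $p,q>1$. Hence $V_ju_j\to0$ in $L^1(Q_2)$, and $U_\infty$ solves (1.1) in $\mathbb Q_2$ with $A=I$ and $V=0$.

By [BG2, Theorem 1.1], the even reflection of such a solution is smooth, and real-analytic in $X$ for each $t$, near $\{y=0\}$. Away from $\{y=0\}$ this is classical. Write $U_\infty=\sum_kc_k(x,t)y^{2k}$ near $y=0$. The equation gives
$$(2k+2)(2k+1+a)\,c_{k+1}=(\partial_t-\Delta)c_k .$$
Since $c_0=0$, all the $c_k$ vanish. By analyticity $U_\infty=0$ in $\mathbb Q_2$, a contradiction. ∎

## 3. Carleman estimates for model operators

We now use variables $\Xi=(\xi,\zeta)\in\mathbb R^n\times(0,\infty)$ and a time variable $\sigma$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\zeta^ad\Xi)$. The norms $\|\cdot\|_2$ and $\|\cdot\|_{\mathcal V}$ refer to functions of $(\xi,\sigma)$. In Sections 3–5, $\nabla$ without a subscript is $\nabla_\xi$.

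### Laguerre expansion

Let
$$\mathcal H=-\Delta_\xi+|\xi|^2-n,\qquad \mathcal N=-\partial_\zeta^2-\frac a\zeta\partial_\zeta+\zeta^2-(1+a),$$
where $\mathcal N$ has the natural (Neumann) boundary condition. The spectrum of $\mathcal H$ is $\{0,2,4,\dots\}$.

The operator $\mathcal N$ has an orthonormal basis of eigenfunctions $e_k$, $k\ge0$, with eigenvalues $4k$. They are multiples of $L_k^{(-s)}(\zeta^2)e^{-\zeta^2/2}$, where $L_k^{(-s)}$ is the Laguerre polynomial. The numbers $\beta_k=e_k(0)$ satisfy
$$\beta_k^2=\frac{2\,\Gamma(k+1-s)}{k!\,\Gamma(1-s)^2}\approx(1+k)^{-s}.$$
The binomial series for $(1-w)^{s-1}$, the Beta integral and analytic continuation give
$$m(z):=\sum_{k\ge0}\frac{\beta_k^2}{z+4k}=\frac{\Gamma(s)}{2\Gamma(1-s)}\,\frac{\Gamma(z/4)}{\Gamma(z/4+s)} .$$
By Stirling's formula, together with the reflection formula when $\operatorname{Re}z<0$,
$$|m(z)|\le C|z|^{-s}\qquad\text{for }|\operatorname{Im}z|\ge1.\tag{3.1}$$

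For $v=\sum v_k(\xi,\sigma)e_k(\zeta)$ in the form domain of $\mathcal N$, the trace on $\{\zeta=0\}$ is $Tv=\sum\beta_kv_k$. A Neumann datum $g(\xi,\sigma)$ acts as a source $T^*g$, whose $k$-th component is $\beta_kg$.

All operators below are diagonal in $k$. Equations are understood componentwise, as identities of distributions in $(\xi,\sigma)$.

### Three properties

Let $L$ be such an operator. Let $Y$ be a Hilbert space of functions of $(\Xi,\sigma)$, and let $Y^*$ be its dual for the $L^2$ pairing. Consider the following properties, required uniformly for all $\Theta(\xi,\sigma)\ge0$ with $\|\Theta^2\|_{\mathcal V}\le1$.

**(I)** If $v\in Y$ and $Lv\in Y^*$, then $\|v\|_Y\le C\|Lv\|_{Y^*}$.

**(II)** If $v\in Y$ and $Lv=T^*(\Theta g)+F$ with $g\in L^2$ and $F\in Y^*$, then
$$\|\Theta Tv\|_2\le C(\|g\|_2+\|F\|_{Y^*}+\|v\|_Y).$$

**(III)** For each $g\in L^2$ there is $w\in Y$ with
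$$\|w\|_Y+\|Lw-T^*(\Theta g)\|_{Y^*}\le C\|g\|_2 .$$

**Lemma 3.1.** *Assume (I)–(III). Let $\|V\|_{\mathcal V}\le\kappa$, with $\kappa$ small in terms of their constants. If $v\in Y$, $|V|^{1/2}Tv\in L^2$ and $Lv=T^*(VTv)+F$, then*
$$\|v\|_Y+\||V|^{1/2}Tv\|_2\le C\|F\|_{Y^*}.\tag{3.2}$$

*Proof.* Put $\Theta=(|V|/\kappa)^{1/2}$. Then $VTv=\Theta g$ with $\|g\|_2=\kappa\|\Theta Tv\|_2<\infty$. Take $w$ from (III) and apply (I) to $v-w$. This gives $\|v\|_Y\le C(\|g\|_2+\|F\|_{Y^*})$. By (II),
$$\|v\|_Y+\|\Theta Tv\|_2\le C\kappa\|\Theta Tv\|_2+C\|F\|_{Y^*}.$$
The first term on the right can be absorbed. ∎

### The models

Let $\mathcal K$ be either $\mathcal H$ or $-\Delta_\xi$. Write $\hat\phi$ for the Fourier transform in $\sigma$, with dual variable $\omega$, combined with the Hermite or Fourier transform in $\xi$. Then $\mathcal K$ becomes multiplication by a variable $\nu\ge0$.

**Lemma 3.2.** *If $\|\Theta^2\|_{\mathcal V}\le1$, then uniformly in $\mu\in\mathbb R$,*
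$$\|\Theta\phi\|_2\le C\|(1+|\omega|+|\nu-\mu|)^{s/2}\hat\phi\|_2 .$$

*Proof.* We first show that, for functions on $\mathbb R^n$,
$$\|f\|_{L^{2p',2}}\le C\|(1+|\mathcal K-\mu|)^{\theta/2}f\|_{L^2}.\tag{3.3}$$
This is trivial for $p=\infty$, so let $p<\infty$.

Let $2<r<\infty$ satisfy $\vartheta:=n(\frac12-\frac1r)<1$. The explicit kernel of $e^{ih\mathcal K}$ (Mehler's formula when $\mathcal K=\mathcal H$) and interpolation give
$$\|e^{ih\mathcal K}\|_{L^{r'}\to L^r}\le C|h|^{-\vartheta},\qquad 0<|h|\le1 .$$
Choose a Schwartz function $\psi\ge1_{[-1,1]}$ on $\mathbb R$ whose Fourier transform is supported in $[-1,1]$. For $N\ge1$, Fourier inversion gives
$$\|\psi((\mathcal K-\mu)/N)\|_{L^{r'}\to L^r}\le C\int_{-1}^1|h/N|^{-\vartheta}dh\le CN^\vartheta .$$
By the $TT^*$ argument, $\|1_{[-N,N]}(\mathcal K-\mu)\|_{L^2\to L^r}\le CN^{\vartheta/2}$.

Let $\Pi_j$ be the spectral projection onto $2^j\le1+|\mathcal K-\mu|<2^{j+1}$. We have shown that
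$$\Big\|\sum_j\Pi_jf_j\Big\|_{L^r}\le C\sum_j2^{j\vartheta/2}\|f_j\|_{L^2}.$$
The exponent $r=2p'$ corresponds to $\vartheta=\theta\in(0,1)$, so we may use one exponent on each side of it. Real interpolation with second index $2$ [BL, Theorems 5.3.1 and 5.6.1] gives
$$\Big\|\sum_j\Pi_jf_j\Big\|^2_{L^{2p',2}}\le C\sum_j2^{j\theta}\|f_j\|^2_{L^2}.$$
Taking $f_j=\Pi_jf$ proves (3.3).

Now use Hölder's inequality, (3.3), and the embedding $W^{1/(2q),2}(\mathbb R)\subset L^{2q'}(\mathbb R)$ for functions with values in a Hilbert space:
$$\|\Theta\phi\|_2\le C\|\phi\|_{L^{2q'}_\sigma L^{2p',2}_\xi}\le C\|(1+|\omega|)^{1/(2q)}(1+|\nu-\mu|)^{\theta/2}\hat\phi\|_2 .$$
Since $\theta+1/q=s$, the lemma follows. ∎

**Proposition 3.3.** *Let $\lambda\ge1$, $|\mu|\le\lambda$ and $1/\lambda\le\epsilon\le1$. Put*
$$L=\partial_\sigma+\mathcal K+\mathcal N-\mu,\qquad \|v\|_Y^2=\epsilon\int_{\mathbb R}\langle(\mathcal K+\mathcal N+\lambda)v,v\rangle\,d\sigma .$$
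*Then (II) and (III) hold, with constants depending only on $n,s,p$.*

*Proof.* Set
$$\delta=\epsilon\lambda\ge1,\qquad z=\nu-\mu+i(\omega+\delta\operatorname{sgn}\omega),\qquad d_k=\epsilon(\nu+4k+\lambda).$$
On the $k$-th component, $L$ has symbol $z+4k-i\delta\operatorname{sgn}\omega$. The norms are
$$\|v\|_Y^2=\sum_k\|d_k^{1/2}\hat v_k\|_2^2,\qquad \|F\|_{Y^*}^2=\sum_k\|d_k^{-1/2}\hat F_k\|_2^2 .$$
Since $d_k\ge\delta$, the multiplier $\delta\operatorname{sgn}\omega$ maps $Y$ to $Y^*$ with norm at most one.

We have $d_k=\epsilon\operatorname{Re}(z+4k)+\epsilon(\mu+\lambda)$ and $0\le\epsilon(\mu+\lambda)\le2\delta\le2|\operatorname{Im}z|$. Therefore, by (3.1),
$$\sum_k\frac{\beta_k^2d_k}{|z+4k|^2}=\epsilon\operatorname{Re}m(z)-\epsilon(\mu+\lambda)\frac{\operatorname{Im}m(z)}{\operatorname{Im}z}\le3|m(z)|\le C|z|^{-s}.\tag{3.4}$$
Lemma 3.2 and its dual give
$$\|\Theta\phi\|_2\le C\||z|^{s/2}\hat\phi\|_2,\qquad \||z|^{-s/2}\widehat{\Theta g}\|_2\le C\|g\|_2 .\tag{3.5}$$

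For (III), define $\hat w_k=\beta_k\widehat{\Theta g}/(z+4k)$. Then $\|w\|_Y\le C\|g\|_2$ by (3.4) and (3.5). The error $Lw-T^*(\Theta g)$ has transform $-i\delta\operatorname{sgn}(\omega)\hat w$, so its $Y^*$ norm is at most $\|w\|_Y$.

For (II), put $\hat F'=\hat F+i\delta\operatorname{sgn}(\omega)\hat v$, so that $\|F'\|_{Y^*}\le\|F\|_{Y^*}+\|v\|_Y$. The equation gives
$$\widehat{Tv}=m(z)\widehat{\Theta g}+\sum_k\frac{\beta_k\hat F_k'}{z+4k}.$$
By (3.1), Cauchy–Schwarz and (3.4),
$$|z|^{s/2}|\widehat{Tv}|\le C|z|^{-s/2}|\widehat{\Theta g}|+C\Big(\sum_kd_k^{-1}|\hat F'_k|^2\Big)^{1/2}.$$
Now apply (3.5). ∎

## 4. A Carleman estimate with variable coefficients

For $\tau\ge1$, let
$$\|v\|_\tau^2=\|\nabla v\|^2+\||\xi|v\|^2+\langle\mathcal Nv,v\rangle+\tau\|v\|^2,$$
and let $\|\cdot\|_{\tau,*}$ be the dual norm. Uniformly in $\tau$,
$$\|v\|_\tau^2\approx\|\nabla_\Xi v\|^2+\||\Xi|v\|^2+\tau\|v\|^2\approx\langle(\mathcal H+\mathcal N+\tau)v,v\rangle .$$
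For a real symmetric matrix $B(\xi,\sigma)$, put
$$\mathcal E_Bv=-(\nabla+\xi)\cdot\big(B(\nabla+\xi)v\big).$$
Integration by parts gives
$$\|\mathcal E_Bv\|_{\tau,*}\le C\|B(\nabla+\xi)v\|.\tag{4.1}$$

**Proposition 4.1.** *There are $\eta_0,\kappa,\tau_*,C>0$, depending only on $n,s,p$, with the following property. Let $\tau(\sigma)=\tau_0e^{\sigma-\sigma_0}$ with $\tau_0\ge\tau_*$. Suppose that for $\sigma>\sigma_0-2$ the matrix $B$ is Lipschitz and*
$$|B|+|\partial_\sigma B|+(\tau^{1/2}+|\xi|)|\nabla B|\le\eta_0 .\tag{4.2}$$
*Put*
$$L=\partial_\sigma+\mathcal H+\mathcal N+\mathcal E_B-\tau(\sigma),$$
$$\|v\|_Y^2=\int\tau^{-1/2}\|v\|_\tau^2\,d\sigma,\qquad \|F\|_{Y^*}^2=\int\tau^{1/2}\|F\|_{\tau,*}^2\,d\sigma .$$
*Then the conclusion (3.2) of Lemma 3.1 holds whenever $v$ vanishes for $\sigma<\sigma_0$.*

*Proof.* We take the elements of $Y$ and $Y^*$ to vanish for $\sigma<\sigma_0-1$. We prove (I), and we prove (II) and (III) for $v$ and $g$ vanishing for $\sigma<\sigma_0$. The proof of Lemma 3.1 uses nothing more.

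Put $G=I+B$, $b=-2B\xi$ and $P=|\xi|^2-B\xi\cdot\xi$. Then $L=D+S+c$, where
$$D=\partial_\sigma+b\cdot\nabla,\qquad S=-\operatorname{div}(G\nabla)+\mathcal N+P-\tau,\qquad c=-n-\operatorname{div}(B\xi).$$
By (4.2),
$$|c|\le C,\qquad |\nabla b|+|DG|\le C\eta_0,\qquad |DP|\le C\eta_0|\xi|^2 .$$

**Step 1: an $L^2$ estimate.** Let $v=\phi(\xi,\sigma)e_k$, where $\phi\in C_c^\infty(\{\sigma>\sigma_0-2\})$. Integrate by parts and use $\tau'=\tau$:
$$\begin{aligned}2\operatorname{Re}\int\langle Sv,Dv\rangle\,d\sigma={}&\iint\big[\tau-DP-(4k+P-\tau)\operatorname{div}b\big]|\phi|^2\\&-\iint(DG+G\operatorname{div}b)\nabla\phi\cdot\nabla\bar\phi+2\operatorname{Re}\iint G_{ij}\,\partial_jb_l\,\partial_i\phi\,\partial_l\bar\phi .\end{aligned}$$
It follows that
$$\int\|(D+S)v\|^2d\sigma\ge\int\big(\|Sv\|^2+\tau\|v\|^2-C\eta_0\|v\|_\tau^2\big)\,d\sigma .$$
Also $\langle Sv,v\rangle\ge(1-\eta_0)\|v\|_\tau^2-2\tau\|v\|^2$, so $\|v\|_\tau^2\le C(\|Sv\|^2+\tau\|v\|^2)$. For small $\eta_0$ we obtain
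$$\int\|v\|_\tau^2\,d\sigma\le C\int\|(D+S)v\|^2d\sigma .\tag{4.3}$$

This extends to every $v$ that vanishes for $\sigma<\sigma_0-1$ and makes both sides finite. Indeed, it suffices to treat one component. Multiply it by a cutoff $\psi(\xi/R,\sigma/R)$. The commutator term tends to zero in $L^2$ as $R\to\infty$, because $|b|\le|\xi|$ and $G$ is Lipschitz. A compactly supported weak solution with $L^2$ right side has $\partial_\sigma\phi,\nabla^2\phi\in L^2$ by parabolic regularity, and can be mollified.

**Step 2: proof of (I).** Let $v$ vanish for $\sigma<\sigma_0-1$, with $\int\|v\|_\tau^2d\sigma<\infty$. Suppose that $F=(D+S)v$ satisfies $\int\tau\|F\|_{\tau,*}^2d\sigma<\infty$.

The form of $b\cdot\nabla+S+2\tau$ is bounded for $\|\cdot\|_\tau$, and its real part is at least $\frac12\|\cdot\|_\tau^2$. So there is a solution of
$$(D+S+2\tau)w=F,\qquad w=0\ \text{ for }\sigma<\sigma_0-1.$$
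Testing with $\tau\bar w$ gives
$$\frac{d}{d\sigma}(\tau\|w\|^2)+\tau\|w\|_\tau^2\le\tau\|w\|^2+2\tau\|F\|_{\tau,*}\|w\|_\tau .$$
For large $\tau_*$ this yields $\int\tau\|w\|_\tau^2\,d\sigma\le C\int\tau\|F\|_{\tau,*}^2d\sigma$.

Now $(D+S)(v-w)=2\tau w$ and $\|\tau w\|^2\le\tau\|w\|_\tau^2$. Applying (4.3) to $v-w$ gives
$$\int\|v\|_\tau^2\,d\sigma\le C\int\tau\|(D+S)v\|_{\tau,*}^2\,d\sigma .$$
For $v\in Y$ with $Lv\in Y^*$, apply this to $\tau^{-1/4}v$:
$$\|v\|_Y\le C\|Lv-(c+\tfrac14)v\|_{Y^*}\le C\|Lv\|_{Y^*}+C\tau_0^{-1/2}\|v\|_Y .$$
This proves (I).

**Step 3: freezing the coefficients.** Choose a real $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi(\cdot-j)^2=1$. For $\alpha=(j,l)\in\mathbb Z\times\mathbb Z^n$ with $j>\tau_0^{1/2}-1$, put
$$\chi_\alpha=\psi(\tau(\sigma)^{1/2}-j)\prod_{i=1}^n\psi(\xi_i-l_i).$$
Then $\sum\chi_\alpha^2=1$ for $\sigma\ge\sigma_0$. The function $\chi_\alpha$ is supported in the box
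$$R_\alpha=\{|\tau^{1/2}-j|<1,\ |\xi-l|_\infty<1\}.$$
These boxes lie in $\{\sigma>\sigma_0-1\}$, have bounded overlap, and have length $\approx1/j$ in $\sigma$.

Let $G_\alpha,b_\alpha,P_\alpha$ be the values of $G,b,P$ at the point $\xi=l$, $\tau=j^2$. Put
$$\epsilon_\alpha=1/j,\qquad\lambda_\alpha=2(j^2+|l|^2),\qquad\mu_\alpha=j^2-P_\alpha,$$
$$L_\alpha=\partial_\sigma+b_\alpha\cdot\nabla-\operatorname{div}(G_\alpha\nabla)+\mathcal N-\mu_\alpha,$$
$$\|v\|_{Y_\alpha}^2=\epsilon_\alpha\sum_k\iint\big(|\nabla v_k|^2+(4k+\lambda_\alpha)|v_k|^2\big)\,d\xi\,d\sigma .$$
Note that $|\mu_\alpha|\le\lambda_\alpha$. The change of variables $\xi\mapsto G_\alpha^{-1/2}(\xi-\sigma b_\alpha)$ turns $L_\alpha$ into the model operator with $\mathcal K=-\Delta$. It changes the norms of $L^2$, $Y_\alpha$ and $\mathcal V$ by bounded factors. By Proposition 3.3, $(L_\alpha,Y_\alpha)$ satisfies (II) and (III), uniformly in $\alpha$.

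Let $[v]_\alpha$ be defined like $\|v\|_{Y_\alpha}$, but integrating only over $R_\alpha$. On that box $\epsilon_\alpha\approx\tau^{-1/2}$ and $\lambda_\alpha\approx\tau+|\xi|^2$. Hence
$$\|\chi_\alpha v\|_{Y_\alpha}\le C[v]_\alpha,\qquad\sum_\alpha[v]_\alpha^2\le C\|v\|_Y^2,\qquad\Big\|\sum_\alpha\chi_\alpha w_\alpha\Big\|_Y^2\le C\sum_\alpha\|w_\alpha\|_{Y_\alpha}^2.\tag{4.4}$$
The dual of the last inequality is
$$\sum_\alpha\|\chi_\alpha F\|^2_{Y_\alpha^*}\le C\|F\|_{Y^*}^2.\tag{4.5}$$

By (4.2), on $R_\alpha$ we have
$$|G-G_\alpha|\le C\epsilon_\alpha,\qquad |b-b_\alpha|+|\nabla\chi_\alpha|\le C(1+|l|/j)\le C\epsilon_\alpha\lambda_\alpha^{1/2},$$
$$|P-\tau+c+\mu_\alpha|+|\partial_\sigma\chi_\alpha|+(|b|+|b_\alpha|)|\nabla\chi_\alpha|\le C(j+|l|+|l|^2/j)\le C\epsilon_\alpha\lambda_\alpha .$$
Let $\mathcal R_\alpha$ be either $L_\alpha\chi_\alpha-\chi_\alpha L$ or $L\chi_\alpha-\chi_\alpha L_\alpha$. It is a divergence form operator in $\xi$ alone, with coefficients supported in $R_\alpha$. Its coefficients of order $i=0,1,2$ are bounded by $C\epsilon_\alpha\lambda_\alpha^{1-i/2}$. Thus
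$$\Big|\int\langle\mathcal R_\alpha v,\varphi\rangle\,d\sigma\Big|\le C[v]_\alpha[\varphi]_\alpha .\tag{4.6}$$

**Step 4: proof of (II) and (III).** In the situation of (II),
$$L_\alpha(\chi_\alpha v)=T^*(\Theta\chi_\alpha g)+\chi_\alpha F+(L_\alpha\chi_\alpha-\chi_\alpha L)v .$$
By (II) for $L_\alpha$, together with (4.4) and (4.6),
$$\|\Theta\chi_\alpha Tv\|_2\le C\big(\|\chi_\alpha g\|_2+\|\chi_\alpha F\|_{Y^*_\alpha}+[v]_\alpha\big).$$
Square and sum, using (4.4) and (4.5). This proves (II).

For (III), choose $w_\alpha$ with
$$L_\alpha w_\alpha=T^*(\Theta\chi_\alpha g)+F_\alpha,\qquad\|w_\alpha\|_{Y_\alpha}+\|F_\alpha\|_{Y_\alpha^*}\le C\|\chi_\alpha g\|_2 .$$
Put $w=\sum\chi_\alpha w_\alpha$. Then $\|w\|_Y\le C\|g\|_2$ by (4.4), and
$$Lw-T^*(\Theta g)=\sum_\alpha\big(\chi_\alpha F_\alpha+(L\chi_\alpha-\chi_\alpha L_\alpha)w_\alpha\big).$$
The pairing of the right side with $\varphi\in Y$ is at most $C\sum\|\chi_\alpha g\|_2[\varphi]_\alpha\le C\|g\|_2\|\varphi\|_Y$. This proves (III). ∎

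## 5. Proof of Theorem 1.4

### Self-similar variables

Assume (2.1). Multiply $A-I$ by a cutoff in $x$ that equals one on $B_4$. After changing $\eta$ by a fixed factor, we may assume that the bound on $A$ in (2.1) holds for all $x\in\mathbb R^n$, and that $A=I$ for $|x|\ge5$. Set $V=0$ for $|x|>3$.

Let $\chi(X)$ be smooth, equal to one for $|X|\le2$, and supported in $|X|<3$. For $\sigma>0$ put
$$\rho=e^{-2\sigma},\qquad X=\rho\,\Xi,\qquad t=-\rho^2/4,$$
$$v(\Xi,\sigma)=e^{-|\Xi|^2/2}(\chi U)(X,t),\qquad B(\xi,\sigma)=A(x,t)-I,\qquad\tilde V(\xi,\sigma)=\rho^{2s}V(x,t).$$
Since $n/p+2/q=2s$ and $dt=\rho^2d\sigma$, we have $\|\tilde V\|_{\mathcal V}\le\kappa$.

The operator $\rho^2\partial_t$ becomes $\partial_\sigma+2\Xi\cdot\nabla_\Xi$, and conjugation by the Gaussian replaces $\nabla_\Xi$ by $\nabla_\Xi+\Xi$. So (1.1) becomes
$$(\partial_\sigma+\mathcal H+\mathcal N+\mathcal E_B)v=T^*(\tilde V\,Tv)+F_0 .\tag{5.1}$$
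Here $F_0$ collects the terms containing $\nabla_X\chi$. It is supported in $2/\rho\le|\Xi|\le3/\rho$.

Define
$$J(\sigma,R)=\int_{|\Xi|\ge R}\big(|\nabla_\Xi v|^2+(1+|\Xi|^2)|v|^2\big)\zeta^ad\Xi+\int_{|\xi|\ge R}|\tilde V||Tv|^2d\xi,$$
and $J(\sigma)=J(\sigma,0)$. The energy of $U$ is finite, (2.2) applies to $\chi U$, and $|\Xi|\le3/\rho$ on the support of $v$. Hence there are $\gamma\in L^1(0,\infty)$ and $N_0$ such that, for all $R\ge0$,
$$J(\sigma,R)\le\gamma(\sigma)e^{N_0\sigma-R^2},\qquad\|F_0(\sigma)\|_{1,*}^2\le\gamma(\sigma)\exp(N_0\sigma-4e^{4\sigma}).\tag{5.2}$$
Use (5.2) where $|\Xi|\ge\rho^{-1/3}$. In the remaining region $|X|\le\rho^{2/3}$, and Lemma 2.1 applies. We obtain
$$\int_0^\infty e^{N\sigma}J(\sigma)\,d\sigma<\infty\qquad\text{for every }N.\tag{5.3}$$

We improve this decay twice. Fix a smooth function $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. The constants $C_U$ may depend on $U$ and $V$, but not on $\sigma_0$ or $\tau$.

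### Step 1: the spectral gap

We claim that
$$\int_\sigma^\infty J\le C_U\exp(-c\,e^{4\sigma/3}).\tag{5.4}$$

Let $\tau$ be a large odd integer. Take the model
$$L=\partial_\sigma+\mathcal H+\mathcal N-\tau,\qquad\lambda=\mu=\tau,\qquad\epsilon=1/\tau .$$
Then $\|w\|_Y^2\approx\tau^{-1}\int\|w\|_\tau^2d\sigma$ and $\|F\|_{Y^*}^2\approx\tau\int\|F\|^2_{\tau,*}d\sigma$.

Every eigenvalue $E$ of $\mathcal H+\mathcal N$ is an even integer, so $(E+\tau)/\tau\le3|E-\tau|$. By Plancherel's theorem, (I) holds. Properties (II) and (III) hold by Proposition 3.3. So Lemma 3.1 applies, uniformly in $\tau$.

Define $\sigma_0$ by $e^{4\sigma_0/3}=\tau$, and put $w=\psi(\sigma-\sigma_0)e^{\tau(\sigma-\sigma_0)}v$. By (5.3), $w\in Y$ and $|\tilde V|^{1/2}Tw\in L^2$. By (5.1),
$$Lw=T^*(\tilde VTw)-\mathcal E_Bw+e^{\tau(\sigma-\sigma_0)}(\psi'v+\psi F_0).$$

If $\sigma\ge\sigma_0$ and $|\xi|\le\rho^{-1/3}$, then $|B|\le2\eta\rho^{2/3}\le2\eta/\tau$. The inequality $e^x\ge ex$ also gives
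$$2\tau(\sigma-\sigma_0)\le\tfrac23e^{4\sigma/3}=\tfrac23\rho^{-2/3}.$$
Therefore, by (4.1) and (5.2),
$$\|\mathcal E_Bw\|_{Y^*}^2\le C\eta^2\|w\|_Y^2+C\tau\int_{\sigma_0}^\infty e^{2\tau(\sigma-\sigma_0)}J(\sigma,\rho^{-1/3})\,d\sigma\le C\eta^2\|w\|_Y^2+C_U\tau .$$
In the same way, the squared $Y^*$ norm of the term with $F_0$ is at most $C_U\tau$. That of the term with $\psi'$ is at most $C_Ue^{2\tau}$.

For small $\eta$, (3.2) now gives
$$\|w\|_Y^2+\||\tilde V|^{1/2}Tw\|_2^2\le C_Ue^{2\tau}.$$
Hence $\int_{\sigma_0+2}^\infty J\le C_U\tau e^{-2\tau}$. As $\tau$ is any large odd integer, (5.4) follows.

### Step 2: the convex weight

We first smooth $A$ in time. Let $\phi\in C_c^\infty(0,1)$ be nonnegative with integral one. For $-1<t<0$ put
$$A_1(x,t)=\int A(x,t-|t|^{3/2}r)\,\phi(r)\,dr .$$
By (2.1),
$$|A-A_1|\le\eta|t|^{1/2},\qquad|\nabla_xA_1|\le C\eta,\qquad|\partial_tA_1|\le C\eta/|t| .$$
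Let $B_1(\xi,\sigma)=A_1(x,t)-I$.

For large $\sigma_0$, put $\tau_0=e^{4\sigma_0}$ and $\tau(\sigma)=\tau_0e^{\sigma-\sigma_0}$. For $\sigma>\sigma_0-2$ we have $\rho\le C\tau^{-1/2}$. Moreover,
$$\nabla B_1=\rho\nabla_xA_1,\qquad\partial_\sigma B_1=-2x\cdot\nabla_xA_1+\rho^2\partial_tA_1,$$
and $B_1=0$ for $|x|\ge5$. Thus $B_1$ satisfies (4.2) if $\eta$ is small, and $|B-B_1|\le C\eta\tau^{-1/2}$.

Let $L$ and $Y$ be those of Proposition 4.1 for the matrix $B_1$. Put $w=\psi(\sigma-\sigma_0)e^{\tau(\sigma)}v$. Since $4/3>1$, (5.4) shows that $w\in Y$ and $|\tilde V|^{1/2}Tw\in L^2$. Since $\tau'=\tau$,
$$Lw=T^*(\tilde VTw)-\mathcal E_{B-B_1}w+e^{\tau(\sigma)}(\psi'v+\psi F_0).$$
We estimate the last three terms in $Y^*$.

- By (4.1), $\|\mathcal E_{B-B_1}w\|_{Y^*}\le C\eta\|w\|_Y$.
- For $\sigma\ge\sigma_0$ we have $\tau(\sigma)\le e^{4\sigma}$. By (5.2), the term with $F_0$ has norm at most $C_U$.
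- The term with $\psi'$ has norm at most $C_U\exp(e\tau_0)$.

For small $\eta$, Proposition 4.1 gives $\|w\|_Y\le C_U\exp(e\tau_0)$. Consequently
$$\int_{\sigma_0+2}^\infty\|v\|^2d\sigma\le C_U\exp\big(-2(e^2-e)\,e^{4\sigma_0}\big)$$
for all large $\sigma_0$. So there is $c_1\in(0,1)$ with $\int_0^\infty\exp(c_1e^{4\sigma})\|v\|^2d\sigma<\infty$.

If $|X|^2<c_1$, then $|\Xi|^2<c_1e^{4\sigma}$. Therefore
$$\int_0^\infty\int_{|X|^2<c_1}y^a\,|U(X,-e^{-4\sigma}/4)|^2\,dX\,d\sigma<\infty .$$
As $\sigma\to\infty$, the inner integral tends to $\int_{|X|^2<c_1}y^a|U(X,0)|^2dX$. This limit must be zero, which proves Theorem 1.4. ∎

## 6. The nonlocal equations

### The operator $H^s$ and its extension

Let $A$ be Lipschitz, and let $\mathcal U(t,t')$ be the propagator of $\partial_t+\mathcal L$ on $L^2(\mathbb R^n)$. The operator $H$ is maximal accretive on $L^2(\mathbb R^{n+1})$, and
$$(e^{-\ell H}u)(t)=\mathcal U(t,t-\ell)\,u(t-\ell).$$
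Both $H$ and $H^*$ have domain $L^2_tW^{2,2}_x\cap W^{1,2}_tL^2_x$.

The domains of the fractional powers of a maximal accretive operator are the complex interpolation spaces [L]. So $H^{s/2}$ and $(H^*)^{s/2}$ both have domain $\mathbb W^s$. The formula $(H^su,\varphi)=(H^{s/2}u,(H^*)^{s/2}\varphi)$ then extends $H^s$ to a bounded map from $\mathbb W^s$ to its dual. This is the meaning of $H^su$ in Theorem 1.1.

Define
$$U(\cdot,y,t)=\int_0^\infty k_y(\ell)\,\mathcal U(t,t-\ell)\,u(t-\ell)\,d\ell,\qquad k_y(\ell)=\frac{y^{2s}e^{-y^2/4\ell}}{4^s\Gamma(s)\,\ell^{1+s}} .\tag{6.1}$$
Suppose first that $u\in D(H)$. By the extension theorem for semigroup generators [GMS],
$$y^{-a}\partial_y(y^a\partial_yU)=HU\qquad(y>0),$$
and $U\to u$ and $-y^a\partial_yU\to c_sH^su$ in $L^2$ as $y\to0$, with $c_s>0$. From (6.1) we also have $\|U(y)\|_{L^2}+y\|\partial_yU(y)\|_{L^2}\le C\|u\|_{L^2}$.

Multiply the equation by $y^a\bar U1_{\{t<t_1\}}$ and integrate. The boundary term at $y=\infty$ vanishes because $a<1$. We get
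$$\frac12\int y^a|U(X,t_1)|^2dX+\int_{t<t_1}y^a\,\mathbb A\nabla U\cdot\nabla\bar U=c_s\operatorname{Re}(H^su,1_{\{t<t_1\}}u)\le C\|u\|^2_{\mathbb W^s}.\tag{6.2}$$
The last step uses that multiplication by $1_{\{t<t_1\}}$ is bounded on $W^{s/2,2}(\mathbb R)$, since $s/2<1/2$.

By density, for every $u\in\mathbb W^s$ the function $U$ lies in the energy class on each cylinder and has trace $u$. It satisfies (1.1) with $c_sH^su$ in place of $Vu$. Since $k_y\in L^2(0,\infty)$, formula (6.1) passes to the limit for each fixed $t$. It therefore gives the time-continuous representative of $U$.

### Proof of Theorem 1.1

We may take $(x_0,t_0)=(0,0)$. Apply Theorem 1.4 with the potential $c_sV$, decreasing $\kappa_0$ if necessary. It gives $U(\cdot,0)=0$ in some $\mathbb B_r$.

We now use a Laplace transform argument; related arguments occur in nonlocal inverse problems, for example in [LLU]. For $\varphi\in L^2(B_r)$, let
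$$f(\ell)=\big(\mathcal U(0,-\ell)u(-\ell),\varphi\big)_{L^2(\mathbb R^n)}.$$
Then $f\in L^2(0,\infty)$, and (6.1) gives
$$\int_0^\infty e^{-y^2/4\ell}\,\ell^{-1-s}f(\ell)\,d\ell=0\qquad(0<y<r).$$
In the variable $1/(4\ell)$ this is a Laplace transform, absolutely convergent for all $y>0$. Hence $f=0$ a.e. Letting $\varphi$ range over a countable dense set, we find that for a.e. $t'<0$,
$$\mathcal U(0,t')u(t')=0\quad\text{in }B_r .$$

Fix such a $t'$ and put $\Psi(t)=\mathcal U(t,t')u(t')$. This function solves the local equation $\partial_t\Psi+\mathcal L\Psi=0$ for $t>t'$. We use two known results for parabolic equations with Lipschitz coefficients.

- If a solution, restricted to a fixed time, vanishes to infinite order at a point, then it vanishes identically at that time [AV].
- An energy solution on $\mathbb R^n\times[t',0]$ that vanishes at time $0$ vanishes identically [LM].

The first gives $\Psi(0)=0$ on $\mathbb R^n$. The second gives $u(t')=\Psi(t')=0$. ∎

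### Proof of Theorem 1.3

Put $U(\cdot,y)=\int_0^\infty k_y(\ell)e^{-\ell\mathcal L}u\,d\ell$. This is the finite energy extension of $u$, and its Neumann datum is $c_s\mathcal L^su$ [ST].

Let $x_0\in\Omega$ be the point of infinite order vanishing, or a density point of the zero set. Regard $U$, $u$ and $V$ as independent of time. Then $U$ is an energy solution near $(x_0,0)$, and $u$ vanishes strongly there. Condition (V) holds with $q=\infty$ if $n>2s$, and with a finite $q$ otherwise.

By Theorem 1.4, $U$ vanishes on an open subset of $\{y>0\}$. In that half-space $U$ solves an elliptic equation with locally Lipschitz coefficients. By [AKS], $U\equiv0$, and so $u\equiv0$. ∎

### Proof of Corollary 1.6

For (a), apply Theorem 1.1 to $u_1-u_2$ in $Q_r(x_1,t_1)$, with zero potential. It gives $u_1=u_2$ for $t<t_1$. By (6.1), the two extensions agree for $t<t_1$, and hence so do $H^su_1$ and $H^su_2$. Thus $(V_1-V_2)u_1=0$ in $\Omega\cap\{t<t_1\}$, and Corollary 1.2 finishes the proof. Part (b) follows in the same way from Theorem 1.3. ∎

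## 7. Sharpness: proof of Theorem 1.5

We use a variant of Stieltjes' example of a function whose moments all vanish.

**The function $u$.** Let $\Phi(z)=(z^2+100)^{3/4}$. This function is convex on $\mathbb R$. It is holomorphic, with bounded second derivative, in the strip $|\operatorname{Im}z|\le2\pi$. So in that strip $\operatorname{Re}\Phi(z)=\Phi(\operatorname{Re}z)+O(1)$.

For a large constant $b>0$, put
$$g(z)=e^{-\Phi(z)+ibz},\qquad\phi(\sigma)=g(\sigma)-g(\sigma+2\pi i).$$
Then $|g(\sigma+2\pi i)|\le\frac12|g(\sigma)|$ for real $\sigma$. Hence
$$|\phi|\approx e^{-\Phi},\qquad|\phi^{(j)}|\le C_j(1+|\sigma|)^{j/2}e^{-\Phi}.$$
By Cauchy's theorem,
$$\int_{\mathbb R}\phi(\sigma)e^{k\sigma}d\sigma=0\qquad\text{for all }k\in\mathbb Z.\tag{7.1}$$

For $Z=(x,t)$, let $d(Z)=(|x|^4+t^2)^{1/4}$, and define
$$u=d^{2s}\phi(-\log d).$$
This is a Schwartz function. It vanishes only at the origin, and there to infinite order. We shall show that for every $\varepsilon>0$,
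$$|(\partial_t-\Delta)^su|\le C_\varepsilon\,d^{-2s-\varepsilon}|u|\qquad\text{for small }d.\tag{7.2}$$
This suffices, because $d^{-2s-\varepsilon}\in L^q_tL^p_x(Q_1)$ when $n/p+2/q>2s+\varepsilon$, and $V$ is locally bounded away from the origin.

**Taylor expansion of the kernel.** We have
$$(\partial_t-\Delta)^su(Z)=\mathrm{p.v.}\int\big(u(Z)-u(Z')\big)K(Z-Z')\,dZ',$$
where $K(x,t)=c\,t^{-1-s-n/2}e^{-|x|^2/4t}1_{\{t>0\}}$. The kernel is even in $x$, smooth off the origin, and parabolically homogeneous of degree $-n-2-2s$.

Apply Cauchy's estimates on polydiscs of radii $c\sqrt t$ in $x$ and $t/2$ in $t$. They show that the derivatives of $K$ of order at most $N$ are bounded by $(CN)^{CN}$ on $\{\frac12\le d\le2\}$.

Let $K_N(Z,Z')$ be the part of parabolic degree less than $N$ in the Taylor series of $Z\mapsto K(Z-Z')$ at $Z=0$. Its coefficients are homogeneous in $Z'$, of degrees $-n-2-2s-k$ with $0\le k<N$. Polar coordinates and (7.1) give
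$$\int u(Z')K_N(Z,Z')\,dZ'=0.\tag{7.3}$$

Write $d=d(Z)=e^{-\sigma}$, with $\sigma$ large, and $d'=d(Z')=e^{-\sigma'}$. Choose $N$ with $N-1\le\Phi'(\sigma)<N$. Then $N\approx\sqrt\sigma$, so $(CN)^{CN}=e^{o(\sigma)}$.

We estimate $K_N$ term by term where $d'\le4d$, and $K(Z-Z')-K_N$ by Taylor's theorem where $d'>4d$. By homogeneity, each is bounded in its region by
$$e^{o(\sigma)}\,(d')^{-n-2-2s}\,(d/d')^{\Phi'(\sigma)} .$$

**The far part.** By (7.3),
$$\int_{d'>4d}u(Z')K(Z-Z')\,dZ'=\int_{d'>4d}u\,(K-K_N)\,dZ'-\int_{d'\le4d}u\,K_N\,dZ' .$$
The right side is bounded by
$$e^{o(\sigma)}\int_{\mathbb R}e^{-\Phi(\sigma')+\Phi'(\sigma)(\sigma'-\sigma)}d\sigma'\le e^{o(\sigma)}\,C\sigma\,e^{-\Phi(\sigma)}.$$
Here we used the convexity of $\Phi$, and that $|\Phi'(\sigma')-\Phi'(\sigma)|\ge1$ when $|\sigma'-\sigma|\ge\sigma$.

**The near part.** It remains to estimate
$$\mathrm{p.v.}\int_{d'\le4d}\big(u(Z)-u(Z')\big)K(Z-Z')\,dZ'+u(Z)\int_{d'>4d}K(Z-Z')\,dZ' .$$
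By Taylor's theorem and the evenness of $K$ in $x$, this is at most
$$Cd^{-2s}\sup_{d'\le4d}\big(|u|+d|\nabla_xu|+d^2|\nabla_x^2u|+d^2|\partial_tu|\big)\le C\sigma4^Ne^{-\Phi(\sigma)}.$$
The last inequality follows from the bounds on $\phi^{(j)}$ and the convexity of $\Phi$.

Altogether,
$$|(\partial_t-\Delta)^su(Z)|\le e^{o(\sigma)}e^{-\Phi(\sigma)}\le d^{-2s-o(1)}|u(Z)|,$$
which is (7.2).

For $(-\Delta)^s$, the same proof applies with $d=|x|$, $K=c|x|^{-n-2s}$, and $n$ in place of $n+2$. ∎
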